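# Exact classification of bifurcation diagrams in the Kuramoto model with asymmetric natural frequency distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

An asymmetric natural frequency distribution can make the partially synchronized state of the Kuramoto model jump or oscillate. Yoneda and Yamaguchi sorted the resulting bifurcation diagrams into five types, using partly approximate criteria obtained around the nonsynchronized state. For their two-parameter family we find all locked states, prove that only one branch can be stable, and obtain exact criteria on the whole parameter plane. For general analytic distributions near a cusp of the Penrose curve, we prove that one scaling variable with universal thresholds decides the type. A sixth type appears, in which the jump is caused by a subcritical Hopf bifurcation. For strong asymmetry, oscillation requires twice the peak separation predicted by linear theory. A second unstable eigenvalue of the nonsynchronized state is thus neither necessary nor sufficient for an oscillatory instability.

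## I. Introduction

Populations of oscillators, from fireflies to Josephson junctions, can lock to a common rhythm. The Kuramoto model [1,2] relates this transition to the distribution $g$ of natural frequencies. For an even $g$ with two peaks, the onset can be continuous, discontinuous, or oscillatory [3–5]. Terada et al. [6] found that an asymmetric $g$ can also produce a jump or an oscillation after a continuous onset.

Yoneda and Yamaguchi [7] divided a two-parameter family of distributions into five domains, A to E. They predicted oscillation from a second unstable eigenvalue of the nonsynchronized state, and a jump from a quintic amplitude equation. Their boundary for the discontinuous onset is exact. They report that the other two boundaries deviate from their simulations.

Three other lines of work are close to ours. The first gives the stability condition for a given locked state, in the form of a determinant of integrals [8,9]. It leaves open which states exist for an asymmetric $g$ and how they lose stability.

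The second is the study of Kostin et al. [10], who mapped the bifurcations for sums of two Lorentzians analytically and numerically. They observed that different kinds of asymmetry lead to the same scenario. The family of Ref. [7] is a product of Lorentzians and is not among their models.

The third concerns the Takens–Bogdanov bifurcation with reflection symmetry. It was analyzed by averaging in Ref. [11] and identified in symmetric Kuramoto models in Refs. [4,5,12]. We use the same method with the reflection broken.

Section II introduces the model and the types of diagram. Section III gives the exact classification for the family of Ref. [7]. Section IV treats general weakly asymmetric distributions, and Sec. V treats strong asymmetry. Section VI concludes. The proofs are in the appendices.

## II. Model

We consider
$$\dot\theta_j=\omega_j-\frac KN\sum_{l=1}^N\sin(\theta_j-\theta_l)$$
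for $N\to\infty$. The Ott–Antonsen reduction [13] gives
$$\partial_tu=i\omega u+h-\bar hu^2,\qquad h=kz,\qquad z=\int g(\omega)u(\omega,t)\,d\omega,\tag{1}$$
where $k=K/2$. The function $u$ is holomorphic with $|u|<1$ for ${\rm Im}\,\omega>0$, and $r=|z|$ is the order parameter. The eigenvalues of the nonsynchronized state $u=0$ solve
$$\Phi(\lambda)=\frac1k,\qquad \Phi(\lambda)=\int\frac{g(\omega)}{\lambda-i\omega}\,d\omega,$$
with $\Phi$ continued analytically from ${\rm Re}\,\lambda>0$. The image of the imaginary axis under $\Phi$ is the Penrose curve.

A *locked state* is a solution proportional to $e^{i\nu t}$ with $r>0$. We call it stable if every eigenvalue, except the simple zero due to rotation, has negative real part. Suppose $g$ is bounded and $\int e^{2c\tau}(|\hat g|^2+|\hat g'|^2)\,d\tau<\infty$ for some $c>0$, as holds for all densities below. Then this condition implies local asymptotic stability in the full equation of continuity, weakly and up to rotation [9, Theorem 2.1].

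A *modulated wave* is a solution that is periodic in a rotating frame and has nonconstant $r$. Its stability refers to Eq. (1), or to a center manifold of that equation.

The *primary branch* is the curve of locked states born at the first instability $K_c$ of $u=0$. We define the types by following it.

| Type | Behavior of the primary branch |
|---|---|
| A | It is stable for all $K>K_c$. |
| B | It starts toward $K<K_c$, so the onset is discontinuous. |
| D | It starts stable and first loses stability at a supercritical Hopf bifurcation. |
| E | It starts stable and first loses stability at a fold. |
| F | It starts stable and first loses stability at a subcritical Hopf bifurcation. |

Type C of Ref. [7], oscillation starting at $K_c$, does not occur for the asymmetric densities treated here. Type F is absent from that classification. Like E, it produces a jump from $r>0$.

The family of Refs. [6,7] is
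$$g(\omega)\propto\frac1{[(\omega-\Omega)^2+\gamma_1^2][(\omega+\Omega)^2+\gamma_2^2]},\qquad 0<\gamma_1<\gamma_2=1,\quad\Omega>0.\tag{2}$$

## III. Exact classification on the parameter plane

### A. Reduced equations

In this section, frequencies and $K$ are measured in units of $\Gamma=\gamma_1+\gamma_2$. The frame rotates at the mean frequency $\Omega(\gamma_2-\gamma_1)/\Gamma$. The values $z_j$ of $u$ at the two upper poles of $g$ obey
$$\dot z_j=-\alpha_jz_j+h-\bar hz_j^2,\qquad z=m_1z_1+m_2z_2,\tag{3}$$
with
$$\alpha_1=\frac{\gamma_1(\Gamma-2i\Omega)}{\Gamma^2},\quad \alpha_2=\frac{\gamma_2(\Gamma+2i\Omega)}{\Gamma^2},\quad m_1=1-m_2=\frac{\alpha_2}{\alpha_2-\alpha_1}.$$
We have $\alpha_1+\alpha_2=q:=1+i\delta$ and $\alpha_1\alpha_2=S$, where
$$\delta=\frac{2\Omega(\gamma_2-\gamma_1)}{\Gamma^2}>0,\qquad S=\frac{\gamma_1\gamma_2(\Gamma^2+4\Omega^2)}{\Gamma^4}.$$

Since $m_1\alpha_1+m_2\alpha_2=0$, we may write $z_j=z(1-\alpha_j\eta)$ when $z\ne0$. Put $s=kr^2$ and use $\alpha_j^2=q\alpha_j-S$. Equation (3) becomes
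$$\frac{\dot z}z=k-s-S\eta(1-s\eta),\qquad \dot\eta=(1-s\eta)(1-q\eta+S\eta^2)-k\eta.\tag{4}$$
With $\dot s=2s\,{\rm Re}(\dot z/z)$, this is a real three-dimensional polynomial system.

### B. Locked states and their stability

Write $1/\eta=w=a+ib$ and define
$$\ell=2-\delta/b,\quad \rho=a^2+b^2,\quad n=a+\ell b^2,\quad \tilde n=n+2a(a-1).$$
The locked states will be described by
$$S=\rho\Big[\ell-1+\frac{(a-1)(a\ell-1)}n\Big],\tag{5}$$
$$k=(a\ell-1)\Big[1+\frac{(a-1)^2\rho}{n\tilde n}\Big],\qquad s=\frac{(a-1)\rho}{\tilde n},\qquad \nu=\frac{Sbn}{\rho\tilde n}.\tag{6}$$
For their stability we need $X=S/w^2$, $P=s/(w-s)$, and
$$\mathcal A=kP+(w-s)(1-X),\quad \mathcal B=2ksX(1-P),\quad d=2s(1-{\rm Re}X),$$
$$c_0=d|\mathcal A|^2-{\rm Re}(\mathcal B\bar{\mathcal A}),\qquad c_H=2|\mathcal A+d|^2\,{\rm Re}\,\mathcal A-{\rm Re}[\mathcal B(\mathcal A+d)].\tag{7}$$

**Theorem 1.** *The following hold for every member of the family (2).*

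1. *The locked states correspond one-to-one to the values of $b$ with $\ell>0$ and $(1+b^2)(1-\delta/b)<S$. For each such $b$, Eq. (5) has exactly one root $a>\max(1,1/\ell)$, and the state is given by Eq. (6).*

2. *The positive values of $b$ fill an interval $(\delta/2,b_c)$ and form the primary branch. It starts at $b=b_c$ with $K_c=2(1-\delta/b_c)$, and $K\to\infty$ as $b\to\delta/2$.*

3. *Negative values occur if and only if*
$$S>S_{\rm I}(\delta):=\min_{v>0}(1+v^2)(1+\delta/v).$$
*This is also the condition for $u=0$ to acquire a second unstable eigenvalue. These states form one arch, and all of them are unstable.*

4. *On the primary branch, $c_0$ has the sign of $-dK/db$. Lower $b$ from $b_c$. The type is B if $c_0$ starts negative. Otherwise, apart from borderline cases, it is A if $c_0$ and $c_H$ stay positive, E if $c_0$ changes sign first, and D or F if $c_H$ changes sign first.*

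The first Lyapunov coefficient [14] of Eq. (4) separates D from F. No expansion in $r$ is involved, so the criteria remain exact far from $K_c$.

The type can change only where the first zero of $c_0c_H$ reaches $b_c$, becomes multiple, or has vanishing Lyapunov coefficient. These conditions are algebraic. In particular, the fold boundary approximated in Ref. [7] is $c_0=dc_0/db=0$.

The curve $S=S_{\rm I}$, which we call line I, has the parametric form
$$\delta=\frac{2v^3}{1-v^2},\qquad S=\frac{(1+v^2)^2}{1-v^2},\qquad 0<v<1.$$
By Theorem 1, crossing it creates an arch of unstable states. The next two sections show that it is not the boundary of oscillation.

## IV. Universal classification for weak asymmetry

### A. Setting and amplitude equation

Let $g$ now be any density that is holomorphic in a strip around the real axis and smooth in two parameters $(\sigma,\beta)$. We assume that $g$ and its parameter derivatives are $O(|\omega|^{-2})$ in the strip, and that $g$ is even for $\beta=0$. Write $\Phi=\sum_n\phi_n\lambda^n$. At $\sigma=\beta=0$ we assume:

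- **(H1)** $\phi_1=0$ and $\phi_2<0<\phi_3$, so the Penrose curve has a cusp.
- **(H2)** For $K\le K_*=2/\phi_0$, the only root of $\Phi=2/K$ with ${\rm Re}\,\lambda\ge0$ is $\lambda=0$ at $K=K_*$.
- **(H3)** $\partial_\sigma\phi_1\ne0$ and $\partial_\beta{\rm Im}\,\phi_0\neq0$.

Appendix B shows that the amplitude equation near this point is, to every order,
$$\frac2Kh\simeq\sum_{n\ge0}\phi_nR_n,\qquad R_0=h,\quad R_n=\dot R_{n-1}-\bar h\sum_{i+j=n-2}R_iR_j.\tag{8}$$
This is the Riccati recursion familiar from the Zakharov–Shabat problem [15]. Its first terms are
$$R_1=\dot h,\qquad R_2=\ddot h-|h|^2h,\qquad R_3=\dot R_2-2|h|^2\dot h.$$
All nonlinear coefficients are therefore fixed by the linear data $\phi_n$.

### B. Division into four domains

With $\phi_3$ evaluated at the cusp, define
$$\chi=\frac{{\rm Re}\,\phi_1}{[\phi_3\,({\rm Im}\,\phi_0)^2]^{1/3}},\qquad f(x)=\frac{4+9x-x^2}{x^{2/3}(4+x)}.$$
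Let $M_*\approx4.171$ be the positive root of $M^3-15M-10=0$. Put
$$\chi_0=\frac3{4^{2/3}}\approx1.191,\qquad \chi_{\rm I}=\frac3{2^{2/3}}\approx1.890,\qquad \chi_1=f\Big(\frac{4(M_*-1)}{M_*+5}\Big)\approx2.175.$$

**Theorem 2.** *Assume (H1)–(H3). Let $\chi$ range over a compact set that avoids $\pm\chi_0$, $\chi_{\rm I}$ and $\chi_1$. For all sufficiently small $\beta\ne0$, the type is as follows.*

| Range | Type |
|---|---|
| $\chi<-\chi_0$ | B |
| $-\chi_0<\chi<\chi_0$ | E |
| $\chi_0<\chi<\chi_1$ | F |
| $\chi>\chi_1$ | D |

*A second unstable eigenvalue of $u=0$ appears near $K_*$ if and only if $\chi>\chi_{\rm I}$.*

For $\chi_0<\chi<\chi_{\rm I}$, the locked state thus has an oscillatory instability without a second unstable eigenvalue. For $\chi_{\rm I}<\chi<\chi_1$, that eigenvalue exists, yet the state jumps.

The proof allows $g$ to be complex for $\beta\neq0$, so it also covers a small phase lag. Every kind of asymmetry enters through the single number ${\rm Im}\,\phi_0$. Near the cusp, this explains the universality observed in Ref. [10].

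For the family (2),
$$\Phi=\frac{\lambda+q}{\lambda^2+q\lambda+S},$$
and the cusp is at $(\gamma_1,\Omega)=(1,\sqrt3)$. There $\Phi=1-\lambda^2+\lambda^3+\cdots$, and the eigenvalues solve $\lambda^2+(1-k)(\lambda+1)=0$. The hypotheses hold with $\sigma=S-1$ and $\beta=\delta$, and $\chi\simeq(S-1)/\delta^{2/3}$.

The boundaries are consequently
$$\Omega-\sqrt3\simeq(4/3)^{1/6}\,\chi\,(1-\gamma_1)^{2/3}.$$
The prefactor is $-1.249$ for B/E, $1.249$ for E/F, and $2.282$ for F/D. Line I has prefactor $1.983$ and runs through the interior of F.

## V. Strong asymmetry

We return to the family (2) in its original units.

**Theorem 3.** *Fix $\Lambda=\gamma_1\Omega>0$, with $\Lambda\ne2$, and let $\gamma_1$ be sufficiently small. Then the primary branch has no fold.*

1. *For $\Lambda<2$ the type is A.*

2. *For $\Lambda>2$ the type is D. The branch is unstable exactly between two supercritical Hopf points, which as $\gamma_1\to0$ satisfy*
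$$K_\pm\sim\Omega\Big(2\pm2\sqrt{1-4/\Lambda^2}\Big)^{1/2}.$$
*A stable modulated wave joins them.*

In this limit $S/\delta\to2\Lambda$ and $S_{\rm I}/\delta\to2$, so line I is $\Omega\sim1/\gamma_1$. The true boundary is $\Omega\sim2/\gamma_1$. For $1<\Lambda<2$ a second eigenvalue becomes unstable, but the primary branch has no secondary bifurcation at all.

## VI. Conclusion and discussions

Theorem 1 replaces the approximate criteria of Ref. [7] by exact ones on the whole asymmetric parameter plane. Theorems 2 and 3 determine the boundary of oscillation in the limits of weak and strong asymmetry. Theorem 2 holds for general analytic distributions and adds the type F to the list.

Our types describe how the stable locked state is first lost. We have not determined the attractor reached after a jump, or the global bifurcations of modulated waves. At intermediate asymmetry the criteria are exact, but we have not bounded the number of zeros of $c_0$ and $c_H$. The smallness conditions in Theorems 2 and 3 are not quantified.

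## Appendix A: Proof of Theorem 1

### 1. Locked states

At a locked state, $\dot z/z=i\nu$ and $\dot\eta=0$. Hence $\eta\neq0$, and Eq. (4) is equivalent to
$$k-s-i\nu=(w-s)X,\qquad s+i\nu=\frac{(w-q)(w-s)}w.\tag{A1}$$
The sum of these equations shows that $w\ne s$ and gives
$$k(1+P)=w-q+|X|\bar w.\tag{A2}$$

Take $z=r$. Then $z_1z_2=r^2(1-q\eta+S\eta^2)=P$. Hence $|P|<1$, that is, $\rho-2as>0$. The imaginary part of the first equation in (A1) is
$$\nu=|X|\,b\,(\rho-2as)/\rho.\tag{A3}$$
The second equation reads $w-q=(s+i\nu)(1+P)$. It excludes $b=0$, because $\delta\neq0$. Since $\nu b>0$, it also gives
$$a-1=s(1+{\rm Re}P)+\frac{s\nu b}{|w-s|^2}>0.$$

The real part of the second equation in (A1) is $s\tilde n=(a-1)\rho$. Thus $\tilde n>0$. Also $\rho-2as=\rho n/\tilde n$, so $n>0$. The imaginary part is
$$\frac\nu b=\ell-1+\frac{(a-1)(2a-1-a\ell)}{\tilde n}.$$
Comparison with Eq. (A3) yields Eq. (5).

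Put $\varsigma=ks/|w-s|^2$, so that $kP=\varsigma(\bar w-s)$ and $\varsigma s=k|P|^2$. The imaginary and real parts of Eq. (A2) give
$$\varsigma=|X|-1+\delta/b,\qquad k(1-|P|^2)=a\ell-1.\tag{A4}$$
Therefore $a\ell>1$. As $(1-|P|^2)^{-1}=1+s^2/(\rho-2as)$, we obtain Eq. (6).

Fix $b$ with $\ell>0$. For $a>\max(1,1/\ell)$, the bracket in Eq. (5) has positive $a$-derivative and tends to infinity. The right-hand side therefore has positive derivative wherever it is positive. At the lower end it equals $(1+b^2)(\ell-1)$ if $\ell\ge1$, and it is negative otherwise. This proves the existence and uniqueness statement for $a$.

For $b>0$, the function $(1+b^2)(1-\delta/b)$ is nonpositive up to $b=\delta$ and increases afterwards. For $b<0$ it is strictly convex, with minimum $S_{\rm I}$. This gives the two intervals.

Conversely, each root defines a solution of Eq. (A1) with $s,k>0$. It remains to check $|z_j|<1$. The stationary equation
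$$kr(1-z_j^2)=(\alpha_j+i\nu)z_j$$
excludes $|z_j|=1$, since ${\rm Re}\,\alpha_j>0$. Each interval has an end at which $a\to1$ and $z_j\to0$. Continuity gives $|z_j|<1$ throughout.

Setting $s=0$ in Eq. (A1) gives the imaginary eigenvalues of $u=0$. They occur at
$$a=1,\qquad k=1-\frac\delta b=\frac S{1+b^2}.$$
The root $b_c>0$ has $k<1$, while negative roots have $k>1$. Hence $b_c$ gives $K_c$. The leading eigenvalue crosses the axis only once [7, Appendix D], so the ends of the arch are the crossings of the second one.

### 2. Stability

Let $\hat s,\hat\eta$ be perturbations and set $\hat y=2sS(1-2s\eta)\hat\eta$. The factor is nonzero because $P\ne1$. Linearizing Eq. (4) gives
$$\dot{\hat s}=-d\hat s-{\rm Re}\,\hat y,\qquad \dot{\hat y}=-\mathcal A\hat y-\mathcal B\hat s.$$
The characteristic polynomial is
$$(\lambda+d)(\lambda+\mathcal A)(\lambda+\bar{\mathcal A})-\lambda{\rm Re}\,\mathcal B-{\rm Re}(\mathcal B\bar{\mathcal A})=\lambda^3+c_2\lambda^2+c_1\lambda+c_0,$$
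and $c_1c_2-c_0=c_H$. By the Routh–Hurwitz criterion, stability is equivalent to $c_2,c_0,c_H>0$.

Equation (A4) simplifies the trace:
$$c_2=2\big[k\,{\rm Re}P+a(1-|X|)\big]=2\Big[\frac{a\delta}b-k|P|^2\Big].$$
This is negative for $b<0$, so the whole arch is unstable.

The elimination of $k,s,\nu,a$ in Sec. A 1 used only nonzero derivatives. By Cramer's rule, $c_0$ therefore equals $dK/db$ times a continuous nonvanishing factor. As $b\to\delta/2$, we have $a>1/\ell\to\infty$, and
$$k\sim s\sim a/2,\qquad \mathcal A\sim d\sim a,\qquad \mathcal B=O(1).$$
Thus $K\to\infty$ and $c_0>0$, which shows that the factor is negative.

As $b\to b_c$, we have $d,\mathcal B\to0$ and ${\rm Re}\,\mathcal A\to\delta/b_c$. Hence $c_2$ and $c_H$ start positive. The coefficient $c_2$ cannot vanish while $c_0+c_H=c_1c_2>0$. Stability is therefore first lost at a zero of $c_0$, where $dK/db=0$, or at a zero of $c_H$, where $\lambda=\pm i\sqrt{c_0/c_2}$. ∎

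## Appendix B: Derivation of the amplitude equation

We use the center manifold theorem of Ref. [16], which was first applied to the Kuramoto equation in Ref. [17]. It requires a smooth nonlinearity and a finite-dimensional center space. On the complement, the forced linear equation must be boundedly and uniquely solvable among functions of small exponential growth. The theorem then gives an equivariant, parameter-dependent manifold of any finite smoothness that contains all small bounded solutions.

Shift the integral in Eq. (1) to a line ${\rm Im}\,\omega=\eta_0>0$ inside the strip. We work with bounded continuous functions $u$ on this line, and view the equation in the space where $u/\omega$ is bounded. The nonlinearity is a bounded polynomial. A small bounded solution on the line extends to the upper half-plane, as the unique solution of the Riccati equation that stays in the unit disc.

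At the cusp, the linear equation is a scalar Volterra equation for $h$ with kernel
$$\frac{K_*}2\int ge^{i\omega t}d\omega=O(e^{-\eta_0t}).$$
By (H1) and (H2), the function $1-K_*\Phi/2$ has a double zero at $0$ and no other zero in some half-plane ${\rm Re}\,\lambda\ge-\eta_1$, with $\eta_1>0$.

Shifting the Laplace contour splits the propagator into two parts. One is a complex $2\times2$ Jordan block, and the other decays exponentially in norm. The hypotheses of the theorem follow, and $(h,\dot h)$ are coordinates on the manifold.

Give $h$ weight 1, give $\dot h$, $K-K_*$ and $\sigma$ weight 2, and give $\beta$ weight 3. The linear part is nilpotent, and rotational symmetry excludes quadratic terms. Hence $\ddot h$ has weight at least 3, and a time derivative raises the weight by at least one.

Put $\xi=-i\omega$, so that $1/\xi$ is bounded. Iterating $u=(h-\dot u-\bar hu^2)/\xi$ gives
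$$u=\sum_{n=0}^{N}(-1)^nR_n\,\xi^{-n-1}+O(\text{weight }N+2).$$
Since $\phi_n=(-1)^n\int g\,\xi^{-n-1}d\omega$, integration gives Eq. (8) with the same remainder.

## Appendix C: Proof of Theorem 2

### 1. Normal form and linear stability

Choose the unit of time so that $\phi_3=-\phi_2=:c$ at the cusp. This does not change $\chi$. By reflection we may assume ${\rm Im}\,\phi_0>0$. Set
$${\rm Im}\,\phi_0=c\epsilon^3,\quad {\rm Re}\,\phi_1=c\epsilon^2\chi,\quad \frac2K-{\rm Re}\,\phi_0=c\epsilon^2\mu,\quad h=\epsilon H(\epsilon t).$$
Note that $\mu$ decreases as $K$ increases. In Eq. (8), substitute the leading relation $R_2=-\epsilon^2\mu h$ into $R_3$. The result is
$$H''+\mu H-|H|^2H+\epsilon\big[(\mu-\chi+2|H|^2)H'-iH\big]=O(\epsilon^2),\tag{C1}$$
with a smooth equivariant remainder. We give leading-order formulas below. Their simple zeros and strict signs persist for small $\epsilon$.

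Locked states $H=\sqrt I\,e^{i\nu\epsilon t}$ satisfy $\mu=\nu^2+I$ and $\nu(\mu-\chi+2I)=1$. Hence
$$3I=\chi+\nu^{-1}-\nu^2,\qquad 3\mu=\chi+\nu^{-1}+2\nu^2.$$

The eigenvalues of $u=0$ cross the axis where $I=0$, that is, where $\nu^3-\chi\nu=1$. There is no earlier crossing. Indeed, (H2) confines crossings to small frequencies, where ${\rm Im}\,\Phi$ has at most three zeros, all of order $\epsilon$.

The cubic has one positive root $\nu_c$. It has two negative roots, of smaller modulus, exactly when $\chi>\chi_{\rm I}$. Since $\mu=\nu^2$ at a crossing, this proves the last statement of the theorem. It also identifies the primary branch as $0<\nu<\nu_c$.

Linearizing Eq. (C1) on this branch and removing the rotational zero gives
$$\lambda^3+\frac{2\epsilon}\nu\lambda^2+(4\nu^2-2I)\lambda+2\epsilon I(4\nu^2-\nu^{-1}).$$
The error in the constant term is $O(\epsilon^2I)$. Put $x=\nu^{-3}$, which increases along the branch. The constant term has the sign of $4-x$, and
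$$c_1c_2-c_0=\tfrac23\epsilon\,(4\nu^2+\nu^{-1})\,[f(x)-\chi].$$
Moreover,
$$f'(x)=-\frac{x^3+34x^2-16x+32}{3x^{5/3}(4+x)^2}<0,\qquad f(0^+)=\infty,\qquad f(4)=\chi_0.$$

The branch starts at the point $x_c$ where $\chi=x_c^{-2/3}(1-x_c)$, and $f(x_c)>\chi$. Three cases result.

- If $\chi<-\chi_0$, then $x_c>4$ and the type is B.
- If $|\chi|<\chi_0$, the branch is stable up to a nondegenerate fold at $x=4$.
- If $\chi>\chi_0$, a transversal Hopf bifurcation occurs first, at $x=f^{-1}(\chi)<4$.

### 2. Direction of the Hopf bifurcation

Let $I=|H|^2$. At $\epsilon=0$, the quantities
$$L={\rm Im}(\bar HH'),\qquad \mathcal E=|H'|^2+\mu I-I^2/2$$
are conserved, and
$$I''=2\mathcal E-4\mu I+3I^2,\qquad I'^2=4(I|H'|^2-L^2).\tag{C2}$$
To first order in $\epsilon$,
$$L'=\epsilon[I-(\mu-\chi+2I)L],\qquad \mathcal E'=2\epsilon[L-(\mu-\chi+2I)|H'|^2].\tag{C3}$$

At $\epsilon=0$ the Hopf point has eigenvalues $0$ and $\pm i\sqrt{4\nu^2-2I}$. The radial and axial parts of its normal form vanish at $\epsilon=0$. Their terms of order $\epsilon$ are the averages of Eq. (C3). The axial eigenvalue $-2\epsilon/\nu$ is nonzero, so the first Lyapunov coefficient is that of the averaged system up to $O(\epsilon^2)$. It suffices to find on which side the averaged system has equilibria of nonzero amplitude.

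For a periodic orbit of Eq. (C2), let
$$J=\langle I\rangle,\quad V={\rm Var}\,I,\quad W=\frac{\langle I'^2\rangle}{4V},\quad C=-{\rm Cov}(I,|H'|^2).$$
From $\langle I''\rangle=0$ and ${\rm Cov}(I,I'')=-4VW$ we obtain
$$\langle|H'|^2\rangle=\mu J-J^2-V,\qquad {\rm Cov}(I,I^2)=\tfrac43V(\mu-W),\qquad C=\tfrac13V(\mu+2W).$$
Averaging the second equation in (C2) gives
$$J\langle|H'|^2\rangle-L^2=\tfrac13V(\mu+5W).$$

With $G=\mu-\chi+2J$, the averages of Eq. (C3) vanish when $GL=J$ and $G\langle|H'|^2\rangle-2C=L$. For $V>0$ these imply $G=2J(1-3\vartheta)$, where $\vartheta=W/(\mu+5W)$. The modulated waves thus satisfy
$$\chi=\mu+6J\vartheta,\qquad 2L(1-3\vartheta)=1,\qquad L^2=J^2(\mu-J)-V\Big[J+\frac{\mu+5W}3\Big].\tag{C4}$$

We need $W$ for small $V$. The deviation $y=I-J$ obeys
$$y''=-\omega_0^2y+3(y^2-V),\qquad \omega_0^2=4\mu-6J.$$
Its second harmonic gives $\langle y^3\rangle=-3V^2/(2\omega_0^2)+O(V^3)$. Since $4VW=\omega_0^2V-3\langle y^3\rangle$,
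$$W=\mu-\tfrac32J+\frac{9V}{8\omega_0^2}+O(V^2).\tag{C5}$$

Differentiate Eqs. (C4) and (C5) at $V=0$ with $\chi$ fixed. The differentiated relations are homogeneous, so we may rescale to
$$W=\tfrac32,\qquad \mu=\tfrac32M,\qquad J=M-1.$$
Then $x=G/\nu^2=4(M-1)/(M+5)$, with $M>1$. Writing $Z=\frac32(M+5)\,d\vartheta$, we obtain
$$\begin{aligned}
(M+5)\,d\mu+6\,dJ+4JZ&=0,\\
J^2d\mu+3J\,dJ-2J^2Z&=\tfrac32(M+1)\,dV,\\
(M+5)Z-J\,d\mu+\tfrac32M\,dJ&=\tfrac3{16}M\,dV.
\end{aligned}$$
Eliminating $dJ$ and $Z$ gives
$$\frac{d\mu}{dV}=\frac{3\,(M^3-15M-10)}{2(M-1)(3M^3+7M^2-17M+43)}.$$

The denominator is positive. For $M<M_*$, the waves lie at smaller $\mu$, where the locked state is unstable, so the bifurcation is supercritical. For $M>M_*$ it is subcritical. Since $f$ decreases, these cases are $\chi>\chi_1$ and $\chi_0<\chi<\chi_1$. ∎

## Appendix D: Proof of Theorem 3

### 1. The primary branch

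Put $\epsilon=\gamma_1$ and $\Delta=2\Omega=2\Lambda/\epsilon$. In the frame of the first peak, Eq. (3) holds with
$$\alpha_1=\epsilon,\qquad \alpha_2=1+i\Delta,\qquad m_2=\epsilon+O(\epsilon^2).$$
With $p=Kr$, a locked state has
$$z_j=\frac p{w_j+\alpha_j+i\nu},\qquad w_j=\sqrt{p^2+(\alpha_j+i\nu)^2},\qquad {\rm Re}\,w_j\ge{\rm Re}\,\alpha_j,$$
subject to $z=m_1z_1+m_2z_2>0$.

Let $\pi_j=m_jz_j/z$ and $Y=\pi_2w_1/(\pi_1w_2)$. We linearize in $s$ and $\log(z_1/z_2)$, the latter being a holomorphic function of $\eta$. The quantities in Eq. (7) take the form
$$\mathcal A=\pi_1w_2+\pi_2w_1,\quad \mathcal B=p\pi_1\pi_2(z_1-z_2)(w_1-w_2),\quad d=p\,{\rm Re}(\pi_1z_1+\pi_2z_2),$$
$$c_0=p|\mathcal A|^2\,{\rm Re}\,\frac{z_1+Yz_2}{1+Y}.$$

Let $R=p+\epsilon$ and $|\nu|\le R/4$. Uniformly in $p>0$,
$$|w_1|\asymp R,\quad |\arg w_1|<\frac\pi4,\quad \Big|\frac{z_2}{z_1}\Big|\lesssim\frac R{p+\Delta},\quad |w_2|^2\gtrsim p+\Delta.$$
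For $p\ge4\Delta$ we also have ${\rm Re}\,w_2\asymp|w_2|\asymp p$. Hence $Y=O(\sqrt\epsilon)$, and
$$\partial_\nu\log z=-\frac{i\pi_1(1+Y)}{w_1}=-\frac{i\,[1+O(\sqrt\epsilon)]}{w_1}.$$

Since $\arg z=O(\epsilon)$ at $\nu=0$, there is a unique root $\nu(p)=O(\epsilon R)$ in this range. The resulting curve runs from $r=0$ to $K=\infty$, so by Theorem 1 it is the primary branch. On it $\arg z_1=O(\epsilon)$. Therefore $c_0>0$, and there is no fold.

### 2. Hopf points

The same estimates give
$$d\sim p|z_1|,\quad \mathcal A=w_2+O(\epsilon R),\quad \mathcal B=O(\epsilon Rp),\quad |\mathcal A+d|\gtrsim p+\Delta.$$
Hence $c_2>0$, and
$$\frac{c_H}{|\mathcal A+d|^2}=2\,{\rm Re}\,w_2+O(\epsilon R).$$

Put $\kappa=p/\Delta$, so that $\epsilon R=2\Lambda\kappa+\epsilon^2$. The last expression is positive for small $\kappa$, since ${\rm Re}\,w_2\ge1$. It is also positive for $\kappa\ge1-\kappa_0$, if $\kappa_0$ is small. Indeed, ${\rm Re}\,w_2\gtrsim\kappa_0^{-1/2}$ there, and ${\rm Re}\,w_2\asymp p$ for $\kappa\ge4$.

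In the remaining compact part of $(0,1)$, let $c=\sqrt{1-\kappa^2}$ and $\tau=(1-c)/\kappa$. As $\epsilon\to0$, with convergence of $\kappa$-derivatives,
$$z_1\to1,\quad z_2\to-i\tau,\quad \frac{w_1}\Delta\to\kappa,\quad \frac{w_2}\Delta\to ic,\quad {\rm Re}\,w_2\to\frac1c.$$
Substitution gives
$$\frac{c_H}{|\mathcal A+d|^2}\to\frac2c-4\Lambda\tau c-2\Lambda\kappa\tau^2=\frac2c-2\Lambda\kappa.$$

The maximum of $\kappa c$ is $1/2$. The limit therefore has no zero for $\Lambda<2$ and two simple zeros for $\Lambda>2$. Since $K\sim p$, these give $K_\pm$.

### 3. The modulated wave

Measure time in units of $1/\Delta$, redefine $\kappa=K/\Delta$, and put $\zeta=z_2\,|z_1|/z_1$. At $\epsilon=0$, the surface $|z_1|=1$ attracts at rate $\kappa$. The motion on it is a rotation of the hyperbolic disc about $\zeta=-i\tau$.

By the persistence of normally attracting manifolds [18], the surface survives over compact sets as $|z_1|=1+O(\epsilon^2)$. On it,
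$$\dot\zeta=-i\zeta+\frac\kappa2(1-\epsilon)(1-\zeta^2)+\epsilon\Big[\frac\kappa2(1-|\zeta|^2)\zeta-i\kappa\zeta\,{\rm Im}\,\zeta-\frac\zeta{2\Lambda}\Big]+O(\epsilon^2).$$
The terms before the bracket preserve hyperbolic area. With respect to that area, the bracket has divergence
$$\kappa-\kappa\,{\rm Re}\,\zeta-\frac1\Lambda\,\frac{1+|\zeta|^2}{1-|\zeta|^2}.$$

Average this over the hyperbolic disc of radius $\varrho$ about $-i\tau$. The second term drops out by symmetry. The quotient $(1+|\zeta|^2)/(1-|\zeta|^2)$ is the hyperbolic cosine of the distance to the origin. By the hyperbolic law of cosines, its mean is $\cosh^2(\varrho/2)/c$. The first-order change of enclosed area per revolution therefore has the sign of
$$\Lambda\kappa\sqrt{1-\kappa^2}-\cosh^2(\varrho/2).$$

When $\Lambda\kappa c>1$, this function has one simple positive zero and decreases through it. The Poincaré–Pontryagin (Melnikov) criterion [19] gives an attracting cycle. The nonzero $\varrho^2$ term shows that both Hopf bifurcations are supercritical and are joined by this cycle. Finally, $r=1+\epsilon({\rm Re}\,\zeta-1)+O(\epsilon^2)$ is nonconstant along it. ∎

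## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] S. H. Strogatz, Physica D **143**, 1 (2000).

[3] J. D. Crawford, J. Stat. Phys. **74**, 1047 (1994).

[4] E. A. Martens, E. Barreto, S. H. Strogatz, E. Ott, P. So, and T. M. Antonsen, Phys. Rev. E **79**, 026204 (2009).

[5] D. Pazó and E. Montbrió, Phys. Rev. E **80**, 046215 (2009).

[6] Y. Terada, K. Ito, T. Aoyagi, and Y. Y. Yamaguchi, J. Stat. Mech. (2017) 013403.

[7] R. Yoneda and Y. Y. Yamaguchi, arXiv:1901.02175.

[8] O. E. Omel'chenko and M. Wolfrum, Physica D **263**, 74 (2013).

[9] H. Dietert, B. Fernandez, and D. Gérard-Varet, Commun. Pure Appl. Math. **71**, 953 (2018); arXiv:1606.04470.

[10] V. A. Kostin, V. O. Munyaev, G. V. Osipov, and L. A. Smirnov, arXiv:2212.05858.

[11] G. Dangelmayr and E. Knobloch, Phil. Trans. R. Soc. Lond. A **322**, 243 (1987).

[12] L. L. Bonilla, C. J. Pérez Vicente, and R. Spigler, Physica D **113**, 79 (1998).

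[13] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[14] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004).

[15] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[16] A. Vanderbauwhede and G. Iooss, Dynamics Reported (N.S.) **1**, 125 (1992).

[17] H. Dietert, J. Math. Pures Appl. **105**, 451 (2016).

[18] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971).

[19] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).
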